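\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bH}{\mathbf H}
\newcommand{\bq}{\mathbf q}

\title[Functors from Lagrangian correspondences]{Functors from Lagrangian correspondences by wrapping in one factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gao's theorem that a Lagrangian correspondence between Liouville manifolds, proper over its target, induces a functor of wrapped Fukaya categories given by geometric composition with a canonical bounding cochain. The proof works over $\mathbb Z$, needs no Weinstein structure, and uses only classical transversality. Properness allows the wrapping in the source factor to take place away from the correspondence. The relevant maps then become triangular, with solutions of zero energy on the diagonal. The main analytic step is a $C^0$-estimate, which also identifies the split and quadratic models for the wrapped Fukaya category of a product.
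\end{abstract}

\maketitle

\section{Introduction}

Gao \cite{Gao}, continuing \cite{Gao1}, showed that Lagrangian correspondences act on wrapped Fukaya categories by geometric composition. We give a short proof of this result, Theorem \ref{main} below, including the construction of the categories and the bimodule that occur in it. No result of \cite{Gao} or \cite{Gao1} is used.

Liouville manifolds are completions of Liouville domains with $2c_1=0$. Lagrangians are proper, exact, graded and spin, and are called \emph{cylindrical} if they are invariant under the Liouville flow outside a compact set. Categories have countably many objects and integer coefficients.

\subsection{Product manifolds}
An embedded Lagrangian in a product is \emph{admissible} if it is cylindrical or a product of cylindrical Lagrangians. Its wrapped Floer theory can be set up with sums of quadratic Hamiltonians and product almost complex structures, which gives a category $\cW^s$. It can also be set up with the square of the radial coordinate of the product and almost complex structures of contact type, which gives $\cW$. We take the latter structures to be bounded for the product metric.

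\begin{theorem}[{\cite[Theorem 1.1]{Gao}}]\label{product}
There is a quasi-equivalence $\cW^s(M\times N)\to\cW(M\times N)$ which is the identity on objects.
\end{theorem}

\subsection{Functors from Lagrangian correspondences}
An admissible $\cL\subset M^-\times N$ defines a functor $\Phi_\cL\colon L\mapsto CW^*(L,\cL,\cdot)$ from $\cW(M)$ to left modules over the immersed wrapped Fukaya category $\cW_{im}(N)$. If $\cL$ is transverse to $L\times N$, the projection of $\cL\cap(L\times N)$ to $N$ is a Lagrangian immersion, the \emph{geometric composition} $L\circ\cL$.

\begin{theorem}[{\cite[Theorem 1.2]{Gao}}]\label{main}
Let $\cL$ be admissible, with $\cL\to N$ proper. For each object $L$ of $\cW(M)$, suppose that $L\circ\cL$ is defined, has transverse or clean self-intersections, and outside a compact set is a trivial finite covering of the cone over an embedded Legendrian. Then:
\begin{enumerate}[label=(\roman*)]
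\item Wrapped Floer theory associates a curved $A_\infty$-algebra to $L\circ\cL$.
\item There is a unique degree one cochain $b$ of positive action for which the cyclic element $e\in CW^0(L,\cL,L\circ\cL)$ is closed. It is a bounding cochain.
\item There is an $A_\infty$-functor $\Theta_\cL\colon\cW(M)\to\cW_{im}(N)$ with $\Theta_\cL(L)=(L\circ\cL,b)$ which represents $\Phi_\cL$. The equivalence $\hom(\Theta_\cL(L),\cdot)\to\Phi_\cL(L)$ is multiplication by $e$.
\end{enumerate}
\end{theorem}

Three conventions should be kept in mind when comparing with \cite{Gao}.

First, uniqueness in (ii) has the form proved in \cite[\S7.5]{Gao}. By the Yoneda lemma, any other representing object is quasi-isomorphic to $(L\circ\cL,b)$.

Second, all objects of $\cW_{im}(N)$ carry bounding cochains of positive action, so that the deformed operations are finite sums. Gao's definition asks only for nilpotence. However, the cochains he constructs have positive action, and his proof of representability needs insertions not to lower the action.

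Third, Gao's chain model for immersions uses pearly trees and Kuranishi structures, whereas ours counts Floer polygons with corners, as in \cite{CDGG}. We resolve clean self-intersections by perturbing the immersion, where he uses auxiliary Morse functions. For transverse double points, the two kinds of counts are compared in \cite[\S5]{JKL}. We neither use nor prove a comparison of the models.

\subsection{The method and earlier work}
The proof has three steps. A local estimate gives compactness for a contractible class of Floer data, so that continuation maps behave as on a closed manifold. Within this class we choose a Hamiltonian whose $M$-part vanishes near $\cL$, so that quilted chords become chords in $N$. We then place the minima of its $N$-part at the double points and at the initial points of chords, so that all leading coefficients count solutions of zero energy. Virtual chains, the action-restriction functor, homotopy limits and the quilts with Y-shaped ends of \cite{Gao} are not needed.

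The recursion for $b$ and the use of the Yoneda map are due to Fukaya \cite[\S\S6--7]{Fu}, who treats compact manifolds and builds on Lekili--Lipyanskiy \cite{LL}. Wrapping in one factor appears in the work of Ganatra--Kuo--Li--Wu \cite{GKLW}. They prove a sheaf-theoretic counterpart of Theorem \ref{main}, the preservation of compact objects, for polarizable Weinstein manifolds with stops. Deriving $C^0$-bounds from action bounds goes back to Abbondandolo--Schwarz \cite{AS}. Horizontal solutions and the doubling of objects come from Seidel \cite{Se1,Se2}. Lemma \ref{cap} is a local version of the unit of \cite{PSS}, in the spirit of Po\'zniak \cite{Po}.

Section 2 contains the algebra and Section 3 the compactness argument. Section 4 constructs $\cW_{im}(N)$ and $\Phi_\cL$. Sections 5 and 6 prove the two theorems, independently of each other.

\section{Algebraic preliminaries}

\begin{lemma}\label{algebra}
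Let $\mathcal B,\mathcal C$ be $A_\infty$-categories and $\cQ(L,K)$ a bimodule, contravariant in $L\in\mathcal B$ and covariant in $K\in\mathcal C$, all made of free abelian groups. Suppose that for each $L$ we have an object $K_L$ and a cocycle $e_L\in\cQ^0(L,K_L)$ such that multiplication by $e_L$ is a quasi-isomorphism $\hom(K_L,K)\to\cQ(L,K)$ for all $K$.

Then $L\mapsto K_L$ extends to an $A_\infty$-functor $\Theta$, and these maps extend to a homotopy equivalence of bimodules $\hom(\Theta(\cdot),\cdot)\to\cQ$. Moreover $[\Theta^1a][e_L]=\pm[e_{L'}][a]$ for every cocycle $a\in\hom(L,L')$.
\end{lemma}

\begin{proof}
Join $\mathcal B$ and $\mathcal C$ into one category with $\hom(L,K)=\cQ(L,K)$ and $\hom(K,L)=0$. Let $\mathcal G$ be the category of the twisted complexes $T_L=\operatorname{Cone}(e_L)$. Then
\[
\hom(T_L,T_{L'})=\hom(L,L')\oplus\hom(K_L,K_{L'})\oplus\cQ(L,K_{L'})[-1].
\]
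With the usual signs for shifts, the first two projections are strict functors $\pi_{\mathcal B}$ and $\pi_{\mathcal C}$. The kernel of $\pi_{\mathcal B}$ is, up to shift, the cone of multiplication by $e_L$. It is an acyclic complex of free abelian groups, hence contractible. The perturbation lemma \cite[Proposition 1.12]{Se2}, applied with a homotopy taking values in this kernel, gives a functor $s\colon\mathcal B\to\mathcal G$ with $\pi_{\mathcal B}s=\mathrm{id}$. Put $\Theta=\pi_{\mathcal C}s$. The last assertion says that $s^1(a)$ is closed.

The bimodule $\hom(T_L,K)$ has the sub-bimodule $\pi_{\mathcal B}^*\cQ[-1]$, with quotient $\hom(\pi_{\mathcal C}(\cdot),\cdot)$. The connecting morphism has multiplication by $e_L$ as its linear term. Pull it back by $s$. The cone of the result consists of contractible complexes, so it is a contractible bimodule, again by the perturbation lemma.
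\end{proof}

\section{Floer data and compactness}

\subsection{Geometric setup}
Put $V=M^-\times N$. Write $\lambda$, $\omega=d\lambda$ and $Z$ for the Liouville form, symplectic form and Liouville field, and let $\omega(X_H,\cdot)=-dH$. Give $M$ and $N$ metrics that are conical at infinity, and give $V$ the product metric. Then $\nabla Z$ is bounded.

Let $\rho_M\ge1$ be a smoothing of the radial coordinate $r_M$ which is constant in the interior, depends only on $r_M$ on the end, and equals $r_M$ for $r_M\ge2$. Define $\rho_N$ likewise and put $\rho=\rho_M+\rho_N$. Rounding the corner of the product of the two domains gives a radial coordinate $r$ on $V$. At infinity it is a homogeneous function of $(\rho_M,\rho_N)$ of degree one, which near each axis is a multiple of the larger variable. The forms $\lambda,d\rho,dr$ are $O(\sqrt\rho)$. What we say about $V$ also applies to a single factor, with $r=\rho$.

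Each Lagrangian has a bounded primitive $f$ of $\lambda$. The action of a path $x$ between two Lagrangians is
\[
\cA(x)=\int_0^1\bigl(H_t(x)-\lambda(\dot x)\bigr)dt+f(x(1))-f(x(0)).
\]
An immersion $K\to N$ is \emph{nice} if it is embedded and cylindrical at infinity and its self-intersections are transverse double points at which the two values of $f$ differ. An ordered double point $c=(p,p')$ is \emph{positive} if $\cA(c)=f(p')-f(p)>0$.

Our domains are boundary-punctured discs with one output, and \emph{quilted strips} \cite{Ma}. A quilted strip is $\mathbb R\times[0,1]$, with output at $s=-\infty$, an input at $s=+\infty$, and finitely many $M$-punctures and $N$-punctures on the edge $t=1$. A map $u=(u_M,u_N)$ sends the edge $t=0$ to $\cL$. Each component is defined on its own punctured strip, or \emph{patch}, with inputs at its punctures and Lagrangian boundary conditions on $t=1$.

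On an arc labelled by a nice immersion $K$, a map must lift continuously to $K$ except at finitely many \emph{corners}. These are inputs at positive double points. Floer data never depend on the corners.

\subsection{Floer data}

\begin{definition}
A Hamiltonian is \emph{admissible} if it has the form
\[
q(\rho_M,\rho_N)+k_M+k_N+k_V+\mathrm{const}.
\]
Here the $k$'s are functions on $M$, $N$, $V$ that decrease rapidly with all derivatives. The \emph{principal part} $q$ is homogeneous of degree two and has the form $a\rho_M^2+a'\rho_N^2$ near each axis. A path $H_t$ is \emph{coercive} if $\bar q=\int_0^1q_t\,dt\ge\rho^2/C$.

A compatible $J$ is \emph{controlled} if its metric is uniformly equivalent to the fixed one and $\lambda+d\sigma\circ J$ is bounded, where $\sigma=(1-\theta)\rho+\theta r$ for a specified $\theta\in[0,1]$.
\end{definition}

For admissible $H,H'$, the functions $ZH-2q$, $\{H,H'\}$, $d\rho_M(X_H)$ and $d\rho_N(X_H)$ are bounded. This follows from $\{\rho_M,\rho_N\}=0$, $|\partial q/\partial\rho_M|\le C\rho_M$ and $|\partial q/\partial\rho_N|\le C\rho_N$.

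\begin{definition}
A \emph{Floer datum} on $S$ consists of a positive function $w$ (up to a constant factor), a family $J$ of controlled structures, and a one-form $\bH$ with values in admissible Hamiltonians. We require that $\bH$ vanish on $T\partial S$ and that its principal part $\bq$ satisfy $d_S(w\bq)\le0$. On each end, $w$ is constant, $J=J_t$, and $\bH=H_t\,dt$ with $H_t$ coercive. On a quilted strip, the datum must split over $t\ge\frac12$ into data on the two patches. Floer's equation is
\begin{equation}\label{floer}
(du-Y)^{0,1}=0,\qquad Y=X_{\bH}+Z\otimes d\log w.
\end{equation}
\end{definition}

Applying the Liouville flow for time $-\log w$ turns \eqref{floer} into Abouzaid's equation with weights and moving boundary conditions \cite{Ab}. So the definition includes the usual quadratic data on $M$, $N$ and $V$, and the split data on $V$ and on quilts.

\begin{lemma}\label{convex}
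The space of Floer data with prescribed ends is nonempty and contractible.
\end{lemma}

\begin{proof}
The conditions on $(w,w\bH)$ are convex. For existence, first let $S$ be a strip. Choose $\beta(t)\ge0$ supported in $(0,\frac12)$, with integral one. On each end, $q_t\,dt-\bar q\beta\,dt$ has a primitive that vanishes for $t=0,1$ and, in the quilted case, splits for $t\ge\frac12$. Cutting off this primitive reduces us to ends of the form $\bar q\beta\,dt$. By coercivity, a large output weight makes $w\bar q$ larger at the output than at the input, and we interpolate monotonically. For general $S$, first extend the principal parts at the inputs to a closed form, and then use the strip case on the output end.

The condition on $J$ says that $JZ-X_\sigma$ is bounded. At infinity, $\omega(Z,X_\sigma)=Z\sigma$ is comparable to $\rho$, while $Z$ and $X_\sigma$ are $O(\sqrt\rho)$. Setting $J^\theta Z=X_\sigma$ there, and using polar decomposition on the symplectic complement, gives a path $J^\theta$ of controlled structures. In the Cayley coordinate $J=J^0(1+B)(1-B)^{-1}$ the condition reads $(1+B)Z+(1-B)J^0X_\sigma=O(1)$, which is convex for fixed $\theta$. Hence the controlled structures retract to this path.
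\end{proof}

The usual induction \cite[\S9]{Se2} therefore gives consistent data over the compactified moduli spaces of domains. They are translation invariant on the \emph{thin parts}, that is, on ends and necks.

\subsection{Energy}
Let $\mathrm e=\omega(\partial_su-Y_s,\partial_tu-Y_t)\,ds\wedge dt\ge0$ be the energy density of a solution. Expanding it gives
\[
\frac{\mathrm e}{w}=d\Bigl(\frac{u^*\lambda-\bH(u)}{w}\Bigr)+\frac{\Omega(u)}{w},
\]
where
\[
\Omega=d_S\bH+\omega(X_{\bH_s},X_{\bH_t})\,ds\wedge dt+d\log w\wedge(Z\bH-\bH).
\]
The curvature $\Omega=w^{-1}d_S(w\bq)+O(1)$ is bounded above and vanishes on thin parts. Since the primitives are bounded, Stokes' theorem gives, for output $x_0$, inputs $x_j$ and corners $c$,
\begin{equation}\label{energy}
\int\frac{\mathrm e}{w}+\sum_c\frac{\cA(c)}{w(c)}\le\frac{\cA(x_0)}{w_0}-\sum_{j\ge1}\frac{\cA(x_j)}{w_j}+C.
\end{equation}
For $w=1$ it gives the identity
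\begin{equation}\label{identity}
\cA(x_0)-\sum_{j\ge1}\cA(x_j)-\sum_c\cA(c)=\int\mathrm e-\int\Omega(u).
\end{equation}

\begin{lemma}\label{horizontal}
Let $w=1$ and $\Omega\le0$. The left side of \eqref{identity} is nonnegative. It vanishes exactly for \emph{horizontal} solutions, those with $du=Y$ and $\Omega(u)=0$. A horizontal solution of index zero with nondegenerate output is regular.
\end{lemma}

\begin{proof}
Only the last claim needs proof. The linearized equation is Floer's equation in $u^*TV$, with parallel boundary conditions. Its curvature is the Hessian of $\Omega$, which is nonpositive. By the energy identity for this equation, an element of the kernel is parallel. It decays at the output, so it is zero.
\end{proof}

For finitely many given asymptotics, a small enough perturbation of such data changes neither the inequality nor the counts in the case of equality. We make these perturbations without comment.

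\subsection{The $C^0$-estimate}
For split data and a cylindrical $\cL\subset V$, the function $\rho\circ u$ need not satisfy a Neumann condition. The next lemma replaces the maximum principle.

\begin{lemma}\label{local}
Let $u$ solve \eqref{floer} on the unit disc or half-disc $B$. In the second case, let the straight boundary lie on an admissible Lagrangian $\Lambda$, or on a nice immersion $\Lambda$ if the target is a single factor. Then bounds on the energy and on $\|\log\rho\circ u\|_{W^{1,2}(B)}$ give a bound for $\rho\circ u$ on $\frac12B$.
\end{lemma}

\begin{proof}
By Trudinger's inequality, $\int_B\rho(u)^k\le C_k$ for every $k$. Since $|Y|\le C\rho^2$, also $\int_B|du|^2\le C$. By Fubini's theorem, $\log\rho\circ u$ is bounded in $W^{1,2}$, and so uniformly, on some circle or half-circle of radius between $\frac12$ and $1$. Shrink $B$ to that radius.

If $\Lambda$ is cylindrical, put $\lambda'=\lambda$. If it is a product, put $\lambda'=\lambda-d(f_1+f_2)$, where the primitives of the factors are extended to functions with bounded gradient. In both cases $\lambda'|_\Lambda$ vanishes at infinity, and $\alpha=\lambda'+d\sigma\circ J$ is bounded.

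\emph{Step 1: the energy decays rapidly.} For any vector $\xi$, completing squares gives
\[
(d\sigma\wedge\lambda')(\xi,J\xi)=d\sigma(\xi)^2+d\sigma(J\xi)^2+(d\sigma\wedge\alpha)(\xi,J\xi)\ge-C|\xi|^2.
\]
We have $\partial_tu=J\partial_su+O(\rho^2)$, and the derivative of $\sigma$ along the domain is $O(\rho)$. Hence, as densities,
\[
u^*\omega\ge|du|^2/C-C\rho^4,\qquad d(\sigma(u))\wedge u^*\lambda'\ge-C|du|^2-C\rho^6.
\]
Take $\nu_0$ so large that $(\sigma(u)-\nu_0)_+^k\,u^*\lambda'$ vanishes on $\partial B$ for $k\ge1$. Put $I_k=\int(\sigma(u)-\nu_0)_+^k|du|^2$ and $I_0=\int|du|^2$. Stokes' theorem for this form gives $I_k\le C_k(I_{k-1}+1)$, so every $I_k$ is bounded. With $B_\nu=\{r(u)\ge\nu\}$, it follows that
\begin{equation}\label{decay}
E(\nu):=\int_{B_\nu}(1+|du|^2)\le C_k\nu^{-k}\quad\text{for all }k\text{ and }\nu\ge1.
\end{equation}

\emph{Step 2: it vanishes at a bounded level.} There is an $m$ such that, for large $\nu$,
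\[
\Bigl|\int_\gamma\lambda'\Bigr|\le C\nu^m\operatorname{length}(\gamma)^2
\]
whenever $\gamma\subset\{r=\nu\}$ is a loop or an arc with ends on $\Lambda$. On a fixed level, this is the local isoperimetric inequality for short curves, and it is trivial for long ones. The same argument works on all levels when $\Lambda$ is a product, since then the geometry is bounded. When $\Lambda$ is cylindrical, move $\gamma$ to a fixed level by the Liouville flow. This distorts lengths by at most a power of $\nu$, because $\nabla Z$ is bounded.

For a large regular value $\nu$, let $\ell(\nu)$ be the integral of $1+|du|$ over the curve $\{r(u)=\nu\}$. The planar isoperimetric inequality gives $|B_\nu|\le C\ell^2$. By Stokes' theorem and H\"older's inequality,
\[
E(\nu)\le C\int_{B_\nu}u^*\omega+C\int_{B_\nu}\rho^4\le C\nu^m\ell^2+C|B_\nu|^{3/4}\le C\nu^m(\ell^2+\ell^{3/2}).
\]
The coarea formula gives $-E'\ge\ell/(C\sqrt\nu)$. So $-(E^{1/3})'\ge\nu^{-m-1}/C$ almost everywhere on $\{0<E\le1\}$. If $E(\nu+1)>0$, then $E(\nu)^{1/3}\ge(\nu+1)^{-m-1}/C$. This contradicts \eqref{decay} once $\nu$ exceeds a uniform bound.
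\end{proof}

\begin{proposition}\label{compact}
Fix the input chords, and either consistent Floer data or a compact family of such. Then the energy, the action of the output, the number of corners and $\rho\circ u$ are uniformly bounded over all solutions $u$.
\end{proposition}

\begin{proof}
If $\|\dot x-X_{H_t}\|_{L^2}\le C$, then $\sqrt{\rho_M}$ and $\sqrt{\rho_N}$ vary by a bounded amount along the path $x$. Since $H-\lambda(X_H)=-q+O(1)$,
\begin{equation}\label{slice}
\cA(x)=-\bar q(x(0))+O\bigl(\rho(x(0))^{3/2}\bigr).
\end{equation}
Thus the actions of chords are bounded above, and the chords above any given action lie in a compact set. Now \eqref{energy} gives the first three bounds.

Cut the domain along a slice $\{s\}\times[0,1]$ of a thin part. Applying \eqref{energy} on the input side bounds the action of the slice from below. Every unit rectangle in a thin part contains a slice on which $\|\partial_su\|_{L^2}\le C$. On that slice $\rho$ is bounded, by \eqref{slice} and coercivity.

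The gradients of $\log\rho_M(u_M)$ and $\log\rho_N(u_N)$ are at most $C(1+|du-Y|)$. The Poincar\'e inequality on each patch therefore bounds these functions in $W^{1,2}$ on every such rectangle, and on every thick part together with an adjacent rectangle. Thick parts vary in compact families, so Lemma \ref{local} applies everywhere with uniform constants. Near the edge $t=1$ of a quilt, apply it to $u_M$ and $u_N$ separately.
\end{proof}

\section{Wrapped Floer theory for immersions}

\subsection{Moduli spaces}
We use the standard local theory of Floer's equation with nondegenerate ends. Solutions other than stationary strips are regular for generic data. Those of bounded energy in a compact set satisfy Gromov compactness. Regular broken solutions can be glued, and spin structures give orientations compatible with gluing. See \cite{FHS} and \cite[\S\S8--12]{Se2}, and see \cite{EES} and \cite[\S\S4--5]{CDGG} for corners. A quilted strip is oriented as a strip in $V$, after gluing the orientation operator of each puncture into the appropriate factor.

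We also use the following result \cite[Proposition 2.3]{EES}; see \cite[\S3]{CDGG} for cylindrical ends. Let $K$ be nice. Let $J_K$ be of contact type at infinity, standard in Darboux charts that make the two sheets linear at each double point, and otherwise generic. Then the spaces of $J_K$-holomorphic discs on $K$ with one output and any number of inputs, all at positive double points, are regular in expected dimension at most one.

Fix such a $J_K$, and require $J=J_K$ along arcs labelled $K$. This is a convex condition in Lemma \ref{convex}. Choose the Hamiltonians on the ends so that chords are nondegenerate and their endpoints avoid double points.

\begin{lemma}\label{moduli}
For generic consistent data and fixed input chords, there are finitely many rigid solutions. The ends of the one-dimensional moduli spaces are of two kinds:
\begin{enumerate}[label=(\roman*)]
\item two rigid solutions joined along a chord, with the corners distributed between them;
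\item a rigid solution with a rigid $J_K$-disc attached at a corner, the disc carrying a possibly empty string of consecutive corners.
\end{enumerate}
\end{lemma}

\begin{proof}
Stationary strips have no corners, by the choice of chords. All other solutions are made regular by interior perturbations, which on quilts may be non-split for $t<\frac12$. Proposition \ref{compact} allows us to apply Gromov compactness. Exactness excludes spheres, and discs on embedded Lagrangians.

In a tree of disc bubbles on $K$, the area of each disc is the action of its output minus those of its inputs. By induction from the leaves, every node is a positive double point. A stable constant disc would have two consecutive inputs $(p,p')$ and $(p',p)$, which cannot both be positive. So every component of a limit lies in one of the regular spaces above, and the dimension formula and gluing give the claim.
\end{proof}

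\subsection{The curved algebra and the bimodule}
Let $C_+(K)$ be the graded group generated by the positive double points. Let $CW^*(K,K')$ be generated by the chords of a Hamiltonian with principal part $\rho_N^2$. Define operations $m^k$, $k\ge0$, on
\[
C_+(K)\oplus CW^*(K,K)
\]
as follows. If no input is a chord, count $J_K$-discs, with output in $C_+(K)$. Otherwise count solutions of \eqref{floer}, with the inputs from $C_+(K)$ as corners. By Lemma \ref{moduli} and the same argument for $J_K$-discs, this is a curved $A_\infty$-algebra.

A \emph{bounding cochain} is an element $b\in C^1_+(K)$ for which
\[
m(b):=\sum_{k\ge0}m^k(b,\dots,b)
\]
vanishes. The sum is finite for reasons of action. The category $\cW_{im}(N)$ has objects $(K,b)$ and morphism groups $CW^*(K,K')$. Its operations count solutions with any number of corners, each weighted by its coefficient in the relevant $b$. The ends (ii) of Lemma \ref{moduli} cancel because $m(b)=0$, and the ends (i) give the $A_\infty$-relations. The embedded objects form $\cW(N)$.

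In the same way, quilted strips make the groups $CW^*(L,\cL,K)$, generated by chords from $\cL$ to $L\times K$, into a bimodule. This bimodule is $\Phi_\cL$.

\begin{corollary}\label{invariance}
Two Floer data on one surface with the same ends define chain homotopic maps. Continuation maps exist between any two coercive choices of $(H_t,J_t)$ as above, and they are homotopy equivalences.
\end{corollary}

\begin{proof}
Join the two data by a path using Lemma \ref{convex}, and count the parametrized solutions. For the second claim, compare the composite of continuation maps in opposite directions with the translation invariant datum.
\end{proof}

\subsection{Clean self-intersections}\label{clean}
Let $K$ have clean self-intersections and be a trivial finite covering of a cone at infinity. Let $f_i$ be the constant value of the primitive on the $i$-th component of its end. Choose small distinct numbers $\eta_i$ such that
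\begin{equation}\label{order}
\eta_i<\eta_j\implies f_i\ge f_j.
\end{equation}
On an immersed tubular neighbourhood of $K$, take a small generic Hamiltonian $h$ that equals $\eta_ir_N$ along the $i$-th component of the end. Its flow carries $K$ to a nice immersion $K^h$. We regard $h$ as part of the auxiliary data of $K$, and define the algebra, bounding cochains and Floer complexes of $K$ to be those of $K^h$. If $K$ is already nice, we take $h=0$.

This proves Theorem \ref{main}(i).

\section{The two models for the product manifold}

\begin{proof}[Proof of Theorem \ref{product}]
Section 3 applies to any product, since $M^-$ is itself a Liouville manifold. Take two copies $\Lambda^s,\Lambda$ of each admissible Lagrangian. Use the data of $\cW^s$ among the first copies and those of $\cW$ among the second. By Lemma \ref{convex} and Proposition \ref{compact}, these extend to an $A_\infty$-category on all the copies.

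The disc with only an output gives a cocycle $e_\Lambda\in\hom(\Lambda^s,\Lambda)$. By gluing and Corollary \ref{invariance}, multiplication by $e_\Lambda$ on either side is homotopic to a continuation map, so it is a quasi-isomorphism. Lemma \ref{algebra}, applied to $\cQ(\Lambda,\Lambda')=\hom(\Lambda^s,\Lambda')$, gives a functor $\cW^s\to\cW$ that is the identity on objects. The last formula of that lemma shows that it is cohomologically fully faithful.
\end{proof}

\section{The functor associated to a Lagrangian correspondence}

\subsection{Wrapping away from the correspondence}

\begin{lemma}\label{away}
There is an admissible Hamiltonian $G\ge0$ on $V$ that vanishes near $\cL$ and for which $G+\rho_N^2$ is coercive.
\end{lemma}

\begin{proof}
We claim that $\rho_M\le C\rho_N$ on $\cL$. If $\cL$ is a product, properness makes its first factor compact. Otherwise the end of $\cL$ is swept out by the forward Liouville orbits of a compact set. By properness each orbit enters $\{r_N>2\}$, and by compactness all do so within a fixed time. From then on $\rho_N$ grows like $e^t$, and $\rho_M$ grows no faster.

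Take $G=g(\rho_M/\rho_N)\rho_M^2$, where $g\ge0$ vanishes on $[0,2C]$ and equals $1$ on $[3C,\infty)$.
\end{proof}

Choose nondecreasing functions $\tau_1,\tau_2,\tau_3$ of $t$ that pass from $0$ to $1$ within $(0,\frac14)$, $(\frac14,\frac12)$ and $(\frac12,1)$ respectively. For an autonomous $F$ and a time-dependent $H$ on $N$, define $\langle F,H\rangle$ by
\begin{equation}\label{bands}
\langle F,H\rangle_t\,dt=G\,d\tau_1+F\,d\tau_2+H_{\tau_3}\,d\tau_3.
\end{equation}
It is coercive if $F$ is coercive and $H$ is coercive or zero. The flow of $G$ fixes $\cL$, and the flows of $F$ and $H$ fix the $M$-coordinate. Therefore \emph{the chords of $\langle F,H\rangle$ from $\cL$ to $L\times K'$ are the chords in $N$ from $L\circ\cL$ to $K'$ that follow first $F$ and then $H$}. The actions agree when $L\circ\cL$ is given the primitive $f_L+f_\cL$.

The degrees agree as well. Along $\cL\cap(L\times N)$, scale $TL$ by $\epsilon$ and $JTL$ by $\epsilon^{-1}$. As $\epsilon\to0$, transversality shows that $T\cL$ deforms to $JTL\oplus T(L\circ\cL)$ without changing its reduction to $TN$. So $L\circ\cL$ is spin, and it has a grading for which the bijection preserves degrees.

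\subsection{The geometric composition}
Fix $L$ and put $K=L\circ\cL$. From now on, $r$ denotes a multiple of $r_N$ such that $K$ covers a cone on $\{r\ge\frac12\}$. Let $T_0\in(0,1]$ be a lower bound for the lengths of the Reeb chords of its Legendrian. Fix $R\ge7$ with $RT_0/2>2\sup|f|+1$.

Now choose the perturbation $h$ of \S\ref{clean}, linear in $r$ for $r\ge1$. It pulls back to a neighbourhood of $K$ in $V$, where its flow moves only the $N$-coordinate. Cut it off to a compactly supported function on $V$, unchanged near $K\cap\{r\le R+3\}$, and let $\cL'$ be the image of $\cL$ under its time-one flow. For small $h$, transversality and properness show that $L\circ\cL'=K^h$ over $\{r\le R+2\}$.

Undoing this flow near the edge $t=0$ converts the data we use for $\cL'$, all of which have $w=1$, into Floer data for $\cL$ with the same solutions and actions. So we may write $\cL,K$ for $\cL',K^h$. Thus $K$ is nice, is embedded and cylindrical on $\{r\ge1\}$, and agrees with $L\circ\cL$ over $\{r\le R+2\}$. Beyond that level we use only the bound on the primitives.

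A Reeb chord $\gamma$ of $K$ either has length at least $T_0/2$, or runs from a sheet $i$ to a sheet $j$ with $\eta_i<\eta_j$. By \eqref{order} and the choice of $R$, there is $\delta\in(0,1)$ with
\begin{equation}\label{reeb}
R\cdot\operatorname{length}(\gamma)\ge f(\gamma(1))-f(\gamma(0))+\delta
\end{equation}
for all $\gamma$. Shrink $\delta$ so that all positive double points have action greater than $\delta$.

\subsection{The cyclic element}
Choose $F_1\colon N\to[0,\infty)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its zeros are nondegenerate minima. They form a finite set $P\subset K\cap\{r<4\}$ that contains all double points.
\item On $K\cap\{r\le4\}$ it is Morse, with critical values less than some $\mu$, and all its local minima lie over $P$.
\item On $\{r\ge4\}$ it is a nondecreasing function of $r$ and is at least $\mu+1$. Its derivative is positive up to $R+1$ and zero beyond $R+2$.
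\end{enumerate}
Any finite subset of $K\cap\{r<4\}$ can be included in $P$: start with a generic function having those zeros, and deepen every other local minimum on $K$ to a zero.

Fix a convex function $F_\infty(r)$ that vanishes for $r\le R$ and equals $r^2-\mathrm{const}$ for $r\ge R+1$. Put
\[
F=\varepsilon F_1+F_\infty,
\]
with $\varepsilon$ small. In particular we take $\varepsilon\mu<\delta$ and $\varepsilon F_1<\frac12$.

Consider the chords of $\langle F,0\rangle$ from $\cL$ to $L\times K$. Convexity gives $F_\infty-r\partial_rF_\infty\le-R\,\partial_rF_\infty$. So the chords in $\{r\ge4\}$ have action at most $-\delta/2$. This follows from \eqref{reeb} up to level $R+1$, and from $\partial_rF_\infty\ge2R$ beyond it. The other chords are nondegenerate and correspond to the ordered double points and the critical points of $F_1|_K$. Thus the chords of nonnegative action span
\[
D(F)=\operatorname{Crit}\oplus\,C_+(K).
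\]
A generator of $\operatorname{Crit}$ has its Morse index as degree and has action in $[0,\varepsilon\mu)$. The minima are constant chords of action zero.

By \eqref{identity}, strips with input in $D(F)$, and their broken limits, involve only chords in $D(F)$. So the other chords need not be generic. The only stationary strips with corners have a minimum $p$ as input, one corner $c=(p,p')$, and output $c$. They have index zero and are regular by Lemma \ref{horizontal}. Hence Lemma \ref{moduli} holds for $D(F)$, and $D(F)$ can serve as an input in the first part of Corollary \ref{invariance}. For any $b\in C^1_+(K)$, let $d_b$ count strips with corners weighted by $b$.

A \emph{cap} is a solution on the strip, without corners, for $w=1$ and
\[
\bH=G\,d\tau_1+\chi(s)F\,d\tau_2,
\]
where $\chi$ decreases from $1$ to $0$ on $[0,1]$. Its output lies in $\operatorname{Crit}$. Its input is an arbitrary point of the diagonal copy of $K\cap\{r<R\}$ in the clean intersection of $\cL$ with $L\times K$.

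By the linear theory for clean intersections \cite[\S\S7.1, 8.8]{FOOO}, the index of a cap is the degree of its output. The orientations are twisted by a rank one local system on $K$, which changes by a class in $H^1(K;\mathbb Z/2)$ when the spin structure of $K$ changes by that class. As in \cite[\S6]{Fu}, we give $K$ the spin structure that makes this system trivial, and we fix a trivialization.

By Lemma \ref{horizontal}, the caps with output of degree zero are the constant maps at the minima, and they are regular. Their count is the \emph{cyclic element}
\[
e=e_F=\sum_{p\text{ over }P}\pm p\in D^0(F).
\]

\begin{lemma}\label{cap}
For small $\varepsilon$, we have $d_be_F\in C_+(K)$ for every $b\in C_+^1(K)$.
\end{lemma}

\begin{proof}
A corner raises the action by more than $\delta$, so we may take $b=0$. The claim follows by counting the ends of one-dimensional spaces of caps, once we know that caps stay in a compact set. Indeed, their energy is less than $\varepsilon\mu<\delta$, which excludes disc bubbles and breaking at the input.

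We show that $r(u(s,0))$ never reaches $6$. By properness, $\cL\cap\{r\le6\}$ is compact. By monotonicity and the mean value inequality for small energy, a slice starting in this set has $|\partial_su|=O(\sqrt\varepsilon)$. So it has length $O(\sqrt\varepsilon)$ and lies where $G=0$.

The action $\cA(s)$ of the slice, for the Hamiltonian at $s$, is nonincreasing with values in $[0,\varepsilon\mu]$. Let $\Sigma=\{s:5\le r(u(s,0))\le6\}$. For $s\in\Sigma$ the slice is a short path near the clean intersection, so its action without the Hamiltonian term is $O(\mathrm{length}^2)$.

For $s\in\Sigma$ with $s\ge1$, this says that
\begin{equation}\label{loj}
\cA(s)\le C\|\partial_su\|_{L^2}^2.
\end{equation}
For $s\in\Sigma$ with $s\le0$, it gives
\[
\varepsilon\mu\ge\cA(s)\ge\varepsilon(\mu+1)-C(\|\partial_su\|_{L^2}^2+\varepsilon^2).
\]
Then $\|\partial_su\|_{L^2}^2\ge\varepsilon/C$, and \eqref{loj} holds again. In both ranges $\cA'=-\|\partial_su\|_{L^2}^2$, so $\|\partial_su\|_{L^2}\le-C(\sqrt{\cA})'$. Using Cauchy--Schwarz on $[0,1]$, we obtain
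\[
\int_\Sigma\|\partial_su\|_{L^2}\,ds=O(\sqrt\varepsilon).
\]
The output lies in $\{r<4\}$. Crossing from level $5$ to level $6$ would change the mean of $r$ over the slice by $1-O(\sqrt\varepsilon)$, which is impossible for small $\varepsilon$.
\end{proof}

\subsection{Unobstructedness}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Write $b=\sum b_cc$. By Lemma \ref{cap}, the condition $d_be=0$ consists of one equation for each positive double point $c$ of degree one. By \eqref{identity}, a strip from a minimum to $c$ either is the stationary strip with the single corner $c$, or has only corners of smaller action. So the equation has the form
\[
\pm b_c+\bigl(\text{an integer polynomial in the }b_{c'}\text{ with }\cA(c')<\cA(c)\bigr)=0.
\]
This system has exactly one solution.

Let $n$ count strips with prescribed corners. Lemma \ref{moduli} gives
\[
d_b(d_be)\pm\sum n(b,\dots,b,m(b),b,\dots,b;e)=0,
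\]
so the sum vanishes. If $m(b)\ne0$, take a double point $c$ of least action occurring in it. Only the stationary strip contributes to the coefficient of $c$ in the sum. That coefficient is therefore $\pm m(b)_c\ne0$, a contradiction.
\end{proof}

If $L\circ\cL$ is embedded, then $C_+(K)=0$ and so $b=0$.

Keep $F$, $e$ and $b$ fixed. The next lemma allows us to add minima.

\begin{lemma}\label{add}
Let $F'=\varepsilon'F_1'+F_\infty$ be another function as above, with zero set $P'\supset P$ and $\varepsilon'$ small. Then $F'\le F$, and the monotone continuation map $\kappa\colon D(F')\to D(F)$ sends some $d_b$-cocycle $e'\in e_{F'}+C_+(K)$ to $e$.
\end{lemma}

\begin{proof}
The zeros of $F_1$ are nondegenerate, so $F_1'\le CF_1$, and $F'\le F$ for small $\varepsilon'$. Apply Lemma \ref{horizontal}. On $C_+(K)$ the map $\kappa$ is triangular with diagonal entries $\pm1$, hence invertible.

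All minima have action zero. So, modulo $C_+(K)$, the map $\kappa$ fixes the minima over $P$ up to sign and kills the others. The signs match those in $e$, because a constant cap for $F'$ glued to a constant continuation strip is a constant cap for $F$. Thus $\kappa e_{F'}-e\in C_+(K)$, and there is $e'\in e_{F'}+C_+(K)$ with $\kappa e'=e$.

By Lemma \ref{cap}, $d_be'\in C_+(K)$. Its image under $\kappa$ is $d_be=0$, so it vanishes.
\end{proof}

\subsection{Representability}
Continue $e$ to a cocycle $e_L\in CW^0(L,\cL,(K,b))$ for the Floer data that define $\Phi_\cL$.

\begin{proposition}\label{represent}
For every object $(K',b')$, multiplication by $e_L$ is a quasi-isomorphism
\[
CW^*((K,b),(K',b'))\longrightarrow CW^*(L,\cL,(K',b')).
\]
\end{proposition}

\begin{proof}
Let $H$ be the Hamiltonian of the left side, and call that complex $A(H)$. Let $Q(F,H)$ be the right side computed with $\langle F,H\rangle$. We perturb this Hamiltonian slightly where needed to make its chords generic.

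On the quilted strip with one $N$-puncture, extend $\tau_3$ from the output end to a function on the $N$-patch with values in $[0,1]$. Take it to be $0$ on $\{t\le\frac12\}$, on the arc labelled $K$ and on the quilted input end. Take it to be $1$ on the arc labelled $K'$, and to be the time coordinate at the puncture. Then the right side of \eqref{bands} defines a Floer datum with $w=1$ and $\Omega=0$. Inserting $e$ gives a chain map
\[
y\colon A(H)\to Q(F,H).
\]
By Corollary \ref{invariance}, multiplication by $e_L$ is homotopic to $y$ followed by a continuation equivalence. So it suffices to show that every cocycle $\xi$ of $\operatorname{Cone}(y)$ is exact. Choose $a$ such that all terms of $\xi$ have action at least $1-a$.

\emph{Step 1: make the chords start in a fixed compact set.} Let $H_\infty(r)$ be convex, zero for $r\le1$, strictly convex for $r>1$, and equal to $r^2+\mathrm{const}$ at infinity. Let $H'$ be a small generic perturbation of $H+nH_\infty$. Since $H_\infty$ preserves $r$, a trajectory starting in $\{r\ge3\}$ stays in $\{r\ge2\}$ for a time bounded below independently of $n$. Its action is therefore at most $C-n/C$.

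Take $n$ so large that this is less than $-a-2$. Increase $a$ slightly, if necessary, so that $-a$ is not the action of a chord. The subcomplex $A(H')^{\ge-a}$ then has finitely many generators, and they all start in $\{r<3\}$.

\emph{Step 2: put minima at their initial points.} Choose $F'$ and $e'$ as in Lemma \ref{add}, with $P'$ containing these points. Let $y'\colon A(H')\to Q(F',H')$ be the corresponding map.

Chords of $\langle F',H'\rangle$ starting in $\{r\ge4\}$ have action less than $-a$, since there $F'$ preserves $r$ and contributes at most $1$ to the action. On $\{r\le4\}$ the function $F'$ is as small as we wish, and it vanishes to first order on $P'$. By nondegeneracy, for small $\varepsilon'$ the generators of $Q(F',H')^{\ge-a}$ are exactly those of $A(H')^{\ge-a}$, with the same actions and degrees.

By Lemma \ref{horizontal}, $y'$ does not lower the action on $A(H')^{\ge-a}$. Corners and the terms of $e'$ in $C_+(K)$ raise it strictly. For an input chord $x$, there is exactly one horizontal solution without corners whose other input is a minimum. That minimum is $x(0)$, the map $u_M$ is constant, and $u_N=x\circ\tau_3$. This solution has output $x$ and index zero, so it is regular. Thus
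\[
y'(x)=\pm x+\text{terms of higher action},
\]
and $\operatorname{Cone}(y')^{\ge-a}$ is acyclic.

\emph{Step 3: compare the cones.} Linear homotopies with $w=1$ give continuation equivalences $\kappa_A\colon A(H)\to A(H')$ and $\kappa_Q\colon Q(F,H)\to Q(F',H')$. Since $e=\kappa e'$, both $\kappa_Qy$ and $y'\kappa_A$ come from glued data on the same surface, with input $e'$. These data, and their linear interpolations, have the form
\[
G\,d\tau_1+F_s\,d\tau_2+\bigl(H+\zeta(H'-H)\bigr)_{\tau_3}d\tau_3,\qquad d\zeta\wedge d\tau_3\le0.
\]
Here $F_s$ moves from $F'$ towards $F$ and back at most once. The three terms have disjoint supports in the domain. Up to small perturbations, the third has nonpositive curvature, and the second contributes at most $\sup(F-F')\le\frac12$ to $\int\Omega(u)$.

By \eqref{identity}, the maps $\kappa_A$, $\kappa_Q$ and the resulting homotopy $\kappa_Qy\simeq y'\kappa_A$ each lower the action by less than $1$. Together they form a quasi-isomorphism $\operatorname{Cone}(y)\to\operatorname{Cone}(y')$ that sends $\xi$ into the acyclic subcomplex of Step 2. Hence $\xi$ is exact.
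\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By Proposition \ref{represent}, Lemma \ref{algebra} applies to the bimodule $\Phi_\cL$, the objects $(L\circ\cL,b)$ and the cocycles $e_L$.
\end{proof}

\end{document}
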